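\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cx}{\preceq_{\rm cx}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tp}{^{\mathsf T}}

\title[Convex order for sums of random vectors]
{Convex order for sums of random vectors\protect\\
with ordered Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be bounded centered random vectors that span $\R^d$, and
let $X_i,Y_i$ be independent copies. We prove that
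$\E e^{\theta\cdot X}\le\E e^{\theta\cdot Y}$ for all $\theta\in\R^d$ if
and only if there is an integer $k$ such that
\[
 X_1+\dots+X_n\ \cx\ Y_1+\dots+Y_{n+k}\qquad\text{for every }n.
\]
Thus exponential test functions determine the multivariate convex order
of sums, up to a bounded number of summands. We assume neither strict
inequalities nor densities, and the additional summands cannot be
omitted. The theorem gives the conversion rate for convex order and a
criterion for domination after adding bounded noise. It also holds for
Gaussian $Y$.

The proof writes the difference of the logarithmic Laplace transforms
as a quadratic form with a positive semidefinite $C^{1,1}$ coefficient
matrix. Up to controlled errors, this turns the passage from one sum to
the other into a diffusion without drift.
\end{abstract}

\maketitle

\section{Introduction}

For integrable random vectors $U,V$ in $\R^d$, write $U\cx V$ if
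\[
 \E f(U)\le\E f(V)\qquad\text{for every convex }f:\R^d\to\R .
\]
By Strassen's theorem \cite{Strassen}, this holds exactly when there is
a coupling with $\E[V\mid U]=U$. Let $S_n(X)$ denote the sum of $n$
independent copies of $X$, with $S_0(X)=0$, and put
\[
 \Lambda_X(\theta)=\log\E e^{\theta\cdot X}.
\]
We ask for which laws the sums $S_n(X)$ and $S_n(Y)$ can be compared in
convex order when $n$ is large.

On the line, convex order between centered variables is decided by the
functions $(x-a)_+$. In higher dimensions the corresponding statement
is false. One may have $\theta\cdot X\cx\theta\cdot Y$ for every
$\theta$ without having $X\cx Y$ \cite{EH,KM,Pinelis}. The lack of
tractable analytic criteria in dimension at least two is discussed in
\cite{Gueant}.

The inequality $\Lambda_X\le\Lambda_Y$ is weaker than the comparison of
all projections. It is also the obvious necessary condition for our
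question, since exponentials are convex and
$\Lambda_{S_n(X)}=n\Lambda_X$. This paper shows that for bounded vectors
it is sufficient, provided that a few summands are added on the right.

Unless a coupling is specified, summands are independent. Convex order
is preserved by adding an independent vector to both sides, and
$U\cx U+V$ when $V$ is centered. The \emph{span} of a random vector is
the linear span of its support. We write $B_r$ for the closed Euclidean
ball of radius $r$ about the origin.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X,Y$ be bounded centered random vectors in $\R^d$ such that
\begin{equation}\label{eq:laplace}
 \Lambda_X(\theta)\le\Lambda_Y(\theta)\qquad(\theta\in\R^d).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ and $Y$ have the same span, there is an integer $k\ge0$
such that
\[
 S_n(X)\cx S_{n+k}(Y)\qquad\text{for every }n\ge1.
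\]
\item In all cases, $S_n(X)\cx S_{n+k_n}(Y)$ for some integers
$0\le k_n=O(\log n)$.
\end{enumerate}
Conversely, if $S_n(X)\cx S_{n+k_n}(Y)$ along a sequence of $n$ with
$k_n/n\to0$, then \eqref{eq:laplace} holds.
\end{theorem}

Since $S_{n+k}/(n+k)$ is the conditional expectation of $S_n/n$ given
$S_{n+k}$, the conclusion of (i) implies
\begin{equation}\label{eq:dilation}
 S_n(X)\cx\Bigl(1+\frac kn\Bigr)S_n(Y).
\end{equation}
The examples in Section~\ref{sec:examples} show that $k=0$ may fail for
every $n$, and that the order $1/n$ in \eqref{eq:dilation} is optimal.
They also show that $k$ must depend on the laws, even for $d=1$. We do
not know whether the logarithm in (ii) is needed.

Either part of the theorem determines the asymptotic and catalytic
versions of convex order.

\begin{corollary}\label{cor:rate}
Let $X,Y$ be bounded and centered, with $X$ not identically zero.
\begin{enumerate}[label=\textup{(\roman*)}]
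\item Let $N(n)$ be the largest $m\ge0$ with $S_m(X)\cx S_n(Y)$. Then
\[
 \lim_{n\to\infty}\frac{N(n)}n
 =\inf\Bigl\{\frac{\Lambda_Y(\theta)}{\Lambda_X(\theta)}:
              \Lambda_X(\theta)>0\Bigr\}.
\]
If this number exceeds one, then $S_n(X)\cx S_n(Y)$ for all large $n$.
\item Condition \eqref{eq:laplace} holds if and only if, for every
$a>1$, there is a bounded independent vector $Z$ with $X+Z\cx aY+Z$.
\end{enumerate}
\end{corollary}

\subsection{Projection tests and Gaussian targets}

Suppose that $X,Y$ are bounded and centered, have the same span, and
satisfy $\theta\cdot X\cx\theta\cdot Y$ for all $\theta$. Then
\eqref{eq:laplace} holds. So for some fixed $k$ and every $n$ there is a
martingale coupling of $S_n(X)$ and $S_{n+k}(Y)$, although there may be
none of $X$ and $Y$.

The proof of Theorem~\ref{thm:main} also applies to a Gaussian target.

\begin{theorem}\label{thm:gauss}
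Let $X$ be bounded and centered, with span $\R^d$, and let $G$ be a
centered Gaussian vector with $\Lambda_X\le\Lambda_G$. Then there is a
number $k$ such that
\[
 \frac{S_n(X)}{\sqrt n}\cx\sqrt{1+\frac kn}\;G
 \qquad\text{for every }n\ge1.
\]
\end{theorem}

This includes the case in which $X$ and $G$ have the same covariance.
Here too the order $1/n$ cannot be improved.

\subsection{Earlier results and proof strategy}

The closest earlier results concern other orders. Aubrun and Nechita
\cite{AN} related first-order stochastic domination of convolution
powers on the line to inequalities between Laplace transforms. Fritz
\cite{Fritz} extended this to preordered abelian groups. Mu, Pomatto,
Strack and Tamuz \cite{MPST} obtained a criterion of the same kind for
the Blackwell order of binary experiments. The sufficient conditions in
these papers are strict inequalities. Pomatto, Strack and Tamuz
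\cite{PST} proved that two real variables with equal means and different
variances become comparable in convex order after a suitable
independent noise is added. Their noise is in general unbounded.

For a Gaussian target, van Handel \cite{vH} proved that
$\Lambda_X\le\Lambda_G$ implies $X\cx CG$ with a universal $C$; see also
\cite{ST}, and \cite{Zhang} for the best constant on the line.
Theorem~\ref{thm:gauss} gives a factor tending to one at the optimal
rate, but it is not dimension-free.

To describe the proof, consider first the points at distance of order
$n$ from the origin. There the additional summands increase the density
of the smoothed sum by an arbitrarily large constant factor. This allows
a pointwise comparison of densities.

Closer to the origin, mass has to be moved. We interpolate between the
two logarithmic Laplace transforms. If $p_t$ is the corresponding
density, then formally
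\[
 \partial_tp_t=nD(-\nabla)p_t,\qquad D=\Lambda_Y-\Lambda_X\ge0 .
\]
We write $D(\theta)=\theta\tp H(\theta)\theta$ with $H$ positive
semidefinite and of class $C^{1,1}$. The right side is then close to
\[
 n\sum_{i,j}\partial_i\partial_j\bigl(H_{ij}(-\nabla\log p_t)\,p_t\bigr),
\]
whose integral against a convex function is nonnegative. The error is
small enough to be absorbed by a bounded amount of extra variance. The
idea of splitting off squares from a nonnegative symbol to gain an order
in the error is that of Fefferman and Phong \cite{FP}. The estimates for
$p_t$ use the saddle-point method \cite{Daniels}. Since the laws may be
singular, we interpolate only the low frequencies and treat the high
frequencies at the two endpoints.

Section~\ref{sec:lemmas} contains three preparatory lemmas.
Section~\ref{sec:central} treats the central region and
Section~\ref{sec:outer} the large deviations. Section~\ref{sec:proof}
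completes the proofs and gives the examples.

\section{Convex functions and nonnegative symbols}\label{sec:lemmas}

The first lemma lets us trade any bounded noise for finitely many
copies of $Y$.

\begin{lemma}\label{lem:noise}
Let $Y$ be centered, with finite fourth moment and invertible
covariance. If $V$ is bounded and centered, then $V\cx S_m(Y)$ for all
large $m$.
\end{lemma}

\begin{proof}
Comparing the second and fourth moments gives
$\E(u\cdot S_m(Y))_+\ge c\sqrt m\,|u|$ for all $u$, with $c=c(Y)>0$.
Suppose $|V|\le r$ and $c\sqrt m\ge2r$. Let $f$ be convex. After
subtracting an affine function, $f\ge0=f(0)$. Let $x$ maximize $f$ on
$B_r$, and let $v$ be a subgradient at $x$. Then
$f(x)\le v\cdot x\le r|v|$, and $f(z)\ge(v\cdot z)_+-r|v|$ for all $z$.
Hence $\E f(S_m(Y))\ge r|v|\ge\E f(V)$.
\end{proof}

The next estimate will bound error terms by the gain from extra
variance. Put
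\[
 \varrho(y)=\frac1n+\frac{|y|^2}{n^2}.
\]

\begin{lemma}\label{lem:hardy}
Given $0<c_0\le C_0$ and $d$, there are $r_0,C$ with the following
property. Let $r_1\ge r_0\sqrt n$, and let $I\in C^1(B_{r_1})$ satisfy
$I(0)=0$ and
\[
 c_0|y|^2/n\le y\cdot\nabla I(y)\le C_0|y|^2/n .
\]
Then every smooth convex $g$ with $g\ge0=g(0)$ satisfies
\[
 \int_{B_{r_1}}\varrho\,g\,e^{-I}\le C\int_{B_{r_1}}\Delta g\;e^{-I}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $n=1$. Fix a unit vector $u$ and put
$\gamma(r)=g(ru)$ and $\varpi(r)=r^{d-1}e^{-I(ru)}$. Choose $r_0\ge1$ so
that $-\varpi'\ge\frac12c_0r\varpi$ for $r\ge r_0$. For $h\ge0$,
integration by parts gives
\[
 \int_{r_0}^{r_1}rh\varpi\,dr
 \le\frac2{c_0}\Bigl(h(r_0)\varpi(r_0)+\int_{r_0}^{r_1}h'\varpi\,dr\Bigr).
\]
Convexity gives $0\le\gamma\le r\gamma'$. Apply the inequality to
$h=r\gamma$, for which $h'\le2r\gamma'$, and then to $h=\gamma'$. Since
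$\gamma\le r_0\gamma'(r_0)$ on $[0,r_0]$, we obtain
\[
 \int_0^{r_1}(1+r^2)\gamma\varpi\,dr
 \le C\gamma'(r_0)+C\int_{r_0}^{r_1}\gamma''\varpi\,dr .
\]
Now integrate over $u$. We have $\gamma''(r)\le\Delta g(ru)$. By the
divergence theorem, the integral of $\gamma'(r_0)$ equals
$r_0^{1-d}\int_{B_{r_0}}\Delta g$. Finally, $e^{-I}$ is bounded below on
$B_{r_0}$.
\end{proof}

We use the Morse lemma with parameters
\cite[Appendix~C.6]{Hormander} in the following form. Let $D$ be smooth
near $0\in\R^d$, with $D(0)=0$, $\nabla D(0)=0$, and a positive
semidefinite Hessian of rank $r$ at $0$. Then there is a smooth local
diffeomorphism $\theta\mapsto(b,z)\in\R^r\times\R^{d-r}$, fixing $0$,
such that $D=|b|^2+E(z)$ with $E$ smooth and $E(z)=O(|z|^3)$.

\begin{lemma}\label{lem:symbol}
Let $D\ge0$ be smooth near $0\in\R^d$, with $D(0)=0$. On a neighborhood
of $0$ one has $D(\theta)=\theta\tp H(\theta)\theta$, where $H$ is a
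$C^{1,1}$ function with symmetric positive semidefinite values.
\end{lemma}

\begin{proof}
The form of the Morse lemma stated above applies. Taking $b=0$ shows
that $E\ge0$. Its cubic Taylor polynomial is odd and must therefore
vanish. Thus $|\nabla^jE(z)|\le C|z|^{4-j}$ for $j\le2$. It follows that
$h(z)=E(z)/|z|^2$, with $h(0)=0$, is nonnegative and satisfies
$|\nabla^jh(z)|\le C|z|^{2-j}$ for $z\ne0$ and $j\le2$. Hence
$h\in C^{1,1}$. Write $(b,z)=M(\theta)\theta$ with a smooth matrix
function $M$, and take
\[
 H=M\tp\begin{pmatrix}\mathrm{Id}_r&0\\0&h(z)\,\mathrm{Id}_{d-r}
       \end{pmatrix}M.\qedhere
\]
\end{proof}

\section{The central region}\label{sec:central}

In this section and the next, $X$ and $Y$ are centered, have invertible
covariances, and satisfy \eqref{eq:laplace}. We assume that $|X|\le1$,
and that either $|Y|\le1$ or $Y$ is Gaussian with covariance at most the
identity. Fix a symmetric vector $W$ with a $C^\infty$ density supported
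in $B_1$. For integers $k\ge1$ and $n\ge2k+1$ put
\[
 U=S_n(X)+W,\qquad V=S_n(Y)+S_{2k+1}(W).
\]
Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend
only on $d$ and the laws of $X,Y,W$. In particular they do not depend on
$n$ or $k$. We always take $n$ larger than such a constant.

Our goal here is the following comparison, which has an exponentially
small error.

\begin{proposition}\label{prop:central}
There are constants $R,k_1,c_2>0$ such that the following holds for
$k\ge k_1$. Let $g$ be convex and $L$-Lipschitz, of class $C^1$ near the
origin, with $g\ge0=g(0)$. Then
\[
 \E g(V)-\E g(U)\ge
 n^{-1-d/2}\int_{B_{Rn}}g(y)e^{-C|y|^2/n}\,dy-CLe^{-c_2n}.
\]
\end{proposition}

\subsection{Saddle-point estimates}

Put $D=\Lambda_Y-\Lambda_X$ and
\[
 \Phi_t=n\Lambda_X+n\min(t,1)D+(1+tk)\Lambda_W,\qquad0\le t\le2.
\]
Then $\Phi_0=\Lambda_U$ and $\Phi_2=\Lambda_V$, and $\Phi_t(\theta)$ is
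nondecreasing in $t$ for real $\theta$.

Fix a small constant $\delta\in(0,1)$, and let
\[
 Q=[-\delta,\delta]^d,\qquad
 \Omega=\{\theta+i\xi:\theta\in B_\delta,\ \xi\in Q\}.
\]
We choose $\delta$ so that $\Lambda_X,\Lambda_Y,\Lambda_W$ are
holomorphic near $\Omega$, and so that Lemma~\ref{lem:symbol} applies to
$D$ on a neighborhood of $B_\delta$. The Hessians of these three
functions are uniformly positive definite on $B_\delta$. By Taylor's
formula, after decreasing $\delta$, each of them satisfies
\begin{equation}\label{eq:decay}
 \operatorname{Re}\Lambda(\theta+i\xi)\le\Lambda(\theta)-c|\xi|^2
 \qquad(\theta+i\xi\in\Omega).
\end{equation}
Since $1+tk\le n$, the third derivatives of $\Phi_t$ are $O(n)$ on
$\Omega$, and the eigenvalues of $\nabla^2\Phi_t$ are of order $n$ on
$B_\delta$. Moreover, there is $c_1>0$ such that
\begin{equation}\label{eq:boundary}
 \operatorname{Re}\Phi_t(\theta+i\xi)\le\Phi_t(\theta)-c_1n
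 \qquad(\theta\in B_\delta,\ \xi\in\partial Q).
\end{equation}

Let $R>0$ be a small constant. For $|y|\le2Rn$ define
\[
 I_t(y)=\max_{\theta\in B_\delta}\{\theta\cdot y-\Phi_t(\theta)\},
 \qquad w_t(y)=n^{-d/2}e^{-I_t(y)} .
\]
The maximizer $\theta_y$ satisfies $|\theta_y|\le C|y|/n$. For small $R$
we therefore have $|\theta_y|\le\delta/2$, $\nabla\Phi_t(\theta_y)=y$
and $\nabla I_t(y)=\theta_y$. Consequently
\begin{equation}\label{eq:I}
 I_t(y)\asymp y\cdot\nabla I_t(y)\asymp|y|^2/n .
\end{equation}
We fix $R$ so small that, in addition, $I_t\le c_1n/2$ on $B_{2Rn}$.
Monotonicity of $\Phi_t$, and the bound $\Lambda_W\le1$ on $B_\delta$,
give
\begin{equation}\label{eq:weights}
 w_0\le w_t\quad(0\le t\le2),\qquad
 w_2\le e\,w_t\quad(2-1/k\le t\le2).
\end{equation}

For a function $a$ holomorphic near $\Omega$, set
\[
 T_t[a](y)=(2\pi)^{-d}\int_Qa(i\xi)\,e^{\Phi_t(i\xi)-i\xi\cdot y}\,d\xi,
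 \qquad p_t=T_t[1].
\]
We denote the variable of $a$ by $\zeta$. The function $p_t$ is real,
and $\partial_jT_t[a]=-T_t[\zeta_ja]$.

\begin{lemma}\label{lem:saddle}
On $B_{2Rn}$ we have $p_t\asymp w_t$. The function
$s=-\nabla\log p_t$ takes values in $B_\delta$ there, and
\begin{equation}\label{eq:score}
 |s|^2\le C\varrho,\qquad|\nabla s|\le Cn^{-1},\qquad
 |\nabla^2s|\le Cn^{-3/2}.
\end{equation}
If $y\in B_{2Rn}$ and $|a(\zeta)|\le\sum_{j=0}^4A_j|\zeta-s(y)|^j$ on
$\Omega$, with $A_j\ge0$, then
\begin{equation}\label{eq:moments}
 |T_t[a](y)|\le Cw_t(y)\sum_{j=0}^4A_jn^{-j/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and put $\theta=\theta_y$ and
$F(\zeta)=a(\zeta)e^{\Phi_t(\zeta)-\zeta\cdot y}$. By the
Cauchy--Riemann equations,
\begin{equation}\label{eq:shift}
 \frac{\partial}{\partial u}F(u\theta+i\xi)
 =-i\theta\cdot\nabla_\xi\bigl[F(u\theta+i\xi)\bigr].
\end{equation}
The integral of the right side over $Q$ is a boundary integral. For
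$0\le u\le1$, convexity gives $\Phi_t(u\theta)-u\theta\cdot y\le0$. Thus
\eqref{eq:boundary} yields
\begin{multline*}
 (2\pi)^dT_t[a](y)
 =e^{-I_t(y)}\int_Qa(\theta+i\xi)\,
     e^{\Phi_t(\theta+i\xi)-\Phi_t(\theta)-i\xi\cdot y}\,d\xi\\
 +O\bigl(e^{-c_1n}\sup\nolimits_\Omega|a|\bigr).
\end{multline*}
By our choice of $R$, $e^{-c_1n}\le Cn^{-2}w_t(y)$. The exponential in
the integral has modulus at most $e^{-cn|\xi|^2}$. This proves
\eqref{eq:moments} with $\theta$ in place of $s(y)$.

The same exponential differs from
$\exp(-\frac12\xi\tp\nabla^2\Phi_t(\theta)\xi)$ by at most
$Cn|\xi|^3e^{-cn|\xi|^2}$, whose integral is $O(n^{-(d+1)/2})$. Taking
$a=1$ gives $p_t\asymp w_t$.

Next, $s(y)-\theta=T_t[\zeta-\theta](y)/p_t(y)=O(n^{-1/2})$. Hence
$|s|\le\delta$ and $|s|^2\le C\varrho$, and \eqref{eq:moments} holds as
stated. Finally, put $z=\zeta-s(y)$. Differentiation gives, at the point
$y$,
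\[
 \partial_js_i=-\frac{T_t[z_iz_j]}{p_t},\qquad
 \partial_j\partial_ls_i=\frac{T_t[z_iz_jz_l]}{p_t}.
\]
The remaining bounds in \eqref{eq:score} follow from
\eqref{eq:moments}.
\end{proof}

\subsection{A diffusion identity}

We now use a quadratic-form representation of a symbol to write its
action on $p_t$ as a double divergence. The error is of order
$\varrho/n$. This is what allows us to multiply the symbol by $n$.

\begin{lemma}\label{lem:diffusion}
Let $a$ be holomorphic near $\Omega$. Suppose that
$a(\theta)=\theta\tp H(\theta)\theta$ for real $\theta$ near $B_\delta$,
where $H\in C^{1,1}$. Then, almost everywhere on $B_{2Rn}$,
\[
 T_t[a]=\sum_{i,j}\partial_i\partial_j\bigl(H_{ij}(s)p_t\bigr)
        +O\bigl(n^{-1}\varrho\,w_t\bigr).
\]
The implicit constant may also depend on $a$ and $H$.
\end{lemma}

\begin{proof}
If $H$ is affine, then $H(s)p_t=T_t[H(\zeta)]$, because
$sp_t=T_t[\zeta]$. In this case the identity holds without error.
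Subtracting the first-order Taylor polynomial of $H$ at $0$, we may
therefore assume that
\[
 |H(\theta)|\le C|\theta|^2,\qquad|\nabla H(\theta)|\le C|\theta|.
\]
Then $a$ vanishes to fourth order at $0$, so
$|\nabla^2a(\zeta)|\le C|\zeta|^2$ on $\Omega$. For fixed $y$ and
$s=s(y)$ this gives
\[
 |a(\zeta)-a(s)-\nabla a(s)\cdot(\zeta-s)|
 \le C\bigl(|s|^2|\zeta-s|^2+|\zeta-s|^4\bigr).
\]
Since $T_t[\zeta-s](y)=0$, estimate \eqref{eq:moments} shows that
\[
 T_t[a]=a(s)p_t+O\bigl((|s|^2n^{-1}+n^{-2})w_t\bigr).
\]

On the other hand, \eqref{eq:score} and the Lipschitz continuity of
$\nabla H$ give
\[
 |\nabla(H\circ s)|\le C|s|n^{-1},\qquad
 |\nabla^2(H\circ s)|\le C\bigl(n^{-2}+|s|n^{-3/2}\bigr)
\]
almost everywhere. We also have $\partial_ip_t=-s_ip_t$ and
$\partial_i\partial_jp_t=(s_is_j-\partial_js_i)p_t$. By the product rule,
\[
 \sum_{i,j}\partial_i\partial_j\bigl(H_{ij}(s)p_t\bigr)
 =s\tp H(s)s\,p_t
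  +O\bigl((|s|^2n^{-1}+|s|n^{-3/2}+n^{-2})w_t\bigr).
\]
The two main terms agree, and both errors are $O(n^{-1}\varrho w_t)$.
\end{proof}

\subsection{The high frequencies}

Let $P_0$ and $P_2$ be the densities of $U$ and $V$. For lattice laws
the difference $P_0-p_0$ need not be small compared with $p_0$. It
oscillates, however, and the following form of this fact is enough.

\begin{lemma}\label{lem:high}
For $t\in\{0,2\}$ there is a smooth real function $m_t$ with
$P_t=p_t+\Delta m_t$, and
\[
 |m_0|\le Cw_0,\qquad|m_2|\le Ck^{-1}w_2\qquad\text{on }B_{2Rn}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_0(\zeta)=\E e^{\zeta\cdot U}$ and
$\mathcal L_2(\zeta)=\E e^{\zeta\cdot V}$. These entire functions
decrease rapidly in $\operatorname{Im}\zeta$ when
$\operatorname{Re}\zeta$ is bounded, because $W$ has a smooth density.
Put
\[
 F(\zeta)=\frac{\mathcal L_t(\zeta)e^{-\zeta\cdot y}}{\sum_j\zeta_j^2},
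 \qquad m_t(y)=(2\pi)^{-d}\int_{\R^d\setminus Q}F(i\xi)\,d\xi .
\]
Fourier inversion gives $P_t=p_t+\Delta m_t$.

If $|\theta|\le\delta/2$ and $|\xi|\ge\delta$, the denominator at
$\zeta=\theta+i\xi$ has modulus at least $3\delta^2/4$. We may therefore
use \eqref{eq:shift} on $\R^d\setminus Q$, with $\theta=\theta_y$. The
boundary term is again $O(e^{-c_1n})$. Write
\[
 \varphi_Z(\xi)=\E e^{(\theta+i\xi)\cdot Z}/\E e^{\theta\cdot Z},
\]
and take $Z=X$ if $t=0$ and $Z=Y$ if $t=2$. We obtain
\begin{equation}\label{eq:m}
 |m_t(y)|\le Ce^{-I_t(y)}\int_{\R^d\setminus Q}
      |\varphi_Z|^n|\varphi_W|^{1+tk}\,d\xi+Cn^{-2}w_t(y).
\end{equation}

Fix a smooth $\psi\ge0$, supported in $Q$, with $\psi(0)>0$ and with
nonnegative Fourier transform. The function
$\phi=|\varphi_Z|^{2\lfloor n/2\rfloor}$ is a characteristic function.
Hence, for every $\xi_0$,
\[
 \int|\varphi_Z(\xi)|^n\psi(\xi-\xi_0)\,d\xi
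 \le\int\phi(\xi)\psi(\xi-\xi_0)\,d\xi
 \le\int\phi\,\psi\le Cn^{-d/2},
\]
where the last step uses \eqref{eq:decay}. Thus $|\varphi_Z|^n$ has
integral $O(n^{-d/2})$ over each unit cube. Uniformly in
$\theta\in B_\delta$, the function $\varphi_W$ decreases rapidly, and
$|\varphi_W|\le\lambda<1$ outside $Q$. The integral in \eqref{eq:m} is
therefore at most $C\lambda^{tk}n^{-d/2}$. Since $\lambda^{2k}\le C/k$
and $n\ge k$, the lemma follows.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
We may assume that $g$ is smooth. Indeed, mollify $g$ and subtract the
tangent plane at $0$. The resulting functions are $2L$-Lipschitz, and
they converge to $g$ because $\nabla g(0)=0$.

Choose a smooth $\omega$ with $0\le\omega\le1$, equal to one on $B_{Rn}$
and supported in the interior of $B_{2Rn}$, with first and second
derivatives bounded by $C$. Let $\mathcal E$ stand for any quantity
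bounded in absolute value by $CLe^{-cn}$. We have
$\E g(V)\ge\E(\omega g)(V)$. Hoeffding's inequality gives
$\E g(U)=\E(\omega g)(U)+\mathcal E$. By Lemma~\ref{lem:high},
\begin{equation}\label{eq:split}
 \E g(V)-\E g(U)\ge\int_0^2\!\!\int\omega g\,\partial_tp_t\,dy\,dt
   +\int\Delta(\omega g)(m_2-m_0)\,dy+\mathcal E .
\end{equation}
On $B_{2Rn}\setminus B_{Rn}$ we have $w_t\le e^{-cn}$ by \eqref{eq:I}.
Also
\[
 \int_{B_{2Rn}}\bigl(g+|\nabla g|+|\nabla^2g|\bigr)\le CLn^{d+1},
\]
by the divergence theorem and the inequality $|\nabla^2g|\le C\Delta g$.
So this annulus contributes $\mathcal E$ to each integral below.

Write $D(\theta)=\theta\tp H(\theta)\theta$ as in
Lemma~\ref{lem:symbol}. Taylor's formula gives
$\Lambda_W(\theta)=\theta\tp K(\theta)\theta$, where
\[
 K(\theta)=\int_0^1(1-u)\nabla^2\Lambda_W(u\theta)\,du
 \succeq c\,\mathrm{Id}\qquad(\theta\in B_\delta).
\]
For $t\ne1$ we have
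$\partial_tp_t=n\mathbf 1_{\{t<1\}}T_t[D]+kT_t[\Lambda_W]$. Since
$k\le n$, Lemma~\ref{lem:diffusion} shows that
\[
 \partial_tp_t=\sum_{i,j}\partial_i\partial_j(M_{ij}p_t)+O(\varrho w_t),
 \qquad M=n\mathbf 1_{\{t<1\}}H(s)+kK(s)\succeq ck\,\mathrm{Id}.
\]
Put
\[
 J=\int_0^2\!\!\int_{B_{Rn}}\Delta g\;w_t\,dy\,dt .
\]
By \eqref{eq:I} and Lemma~\ref{lem:hardy},
\begin{equation}\label{eq:J}
 \int_0^2\!\!\int_{B_{Rn}}\varrho\,g\,w_t\,dy\,dt\le CJ .
\end{equation}

Integrate by parts twice in the first term of \eqref{eq:split}.
Convexity gives $\operatorname{tr}(M\nabla^2g)\ge ck\Delta g$, so this
term is at least $(ck-C)J+\mathcal E$. By Lemma~\ref{lem:high} and
\eqref{eq:weights}, the second term is at least
\[
 -C\int_{B_{Rn}}\Delta g\,(w_0+k^{-1}w_2)+\mathcal E\ge-CJ+\mathcal E .
\]
Thus $\E g(V)-\E g(U)\ge(ck-C)J+\mathcal E$. For $k\ge k_1$,
inequality \eqref{eq:J} shows that
$(ck-C)J\ge n^{-1}\int_{B_{Rn}}g\,w_0$. An application of \eqref{eq:I}
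finishes the proof.
\end{proof}

\section{The region of large deviations}\label{sec:outer}

We now compare densities at distance of order $n$ from the origin. The
exponential tilts needed here are unbounded, and the tilted laws may be
almost degenerate. We first record local bounds that allow for this.
The upper bound is a form of Esseen's concentration inequality
\cite{Esseen}, and the lower bound uses a standard band-limited
minorant of a ball.

\begin{lemma}\label{lem:local}
Let $S$ be a sum of $N$ independent vectors with values in $B_1$, and
let $\Sigma=\Cov S$. There are positive $A_d,c_d,C_d$, depending only on
$d$, such that
\[
 \sup_x\Prob(|S-x|\le1)\le C_d(\det\Sigma)^{-1/2},\qquad
 \Prob(|S-\E S|\le A_d)\ge c_dN^{-d/2}.
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $d$. Let $\varphi$ be the
characteristic function of $S-\E S$. For a small $\eta>0$, put
$q(\xi)=\eta^2\xi\tp\Sigma\xi$. Expanding the logarithm of each factor
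gives $\log\varphi(\eta\xi)=-q(\xi)/2+O(\eta q(\xi))$ on $B_1$. Hence
\begin{equation}\label{eq:cf}
 |\varphi(\eta\xi)|\le e^{-q(\xi)/4},\qquad
 |\varphi(\eta\xi)-e^{-q(\xi)/2}|\le C\eta e^{-q(\xi)/8}
 \qquad(\xi\in B_1).
\end{equation}

Let $\beta(\xi)=\exp(-1/(1-4|\xi|^2))$ for $|\xi|<1/2$, and $\beta=0$
elsewhere. Put $h(x)=\int\beta(\xi)e^{i\xi\cdot x}d\xi$. This function is
real, it is bounded below near $0$, and the spectrum of $h^2$ lies in
$B_1$. Therefore
\[
 \Prob(|S-x|\le1)\le C\,\E h^2(\eta(S-x))
 \le C\int_{B_1}e^{-q/4}\le C\eta^{-d}(\det\Sigma)^{-1/2}.
\]

The ratio $\Delta\beta/\beta$ is bounded below on $\{|\xi|<1/2\}$. Choose
$A$ with $\beta+A^{-2}\Delta\beta\ge\beta/2$. Then
\[
 \Bigl(1-\frac{|x|^2}{A^2}\Bigr)h(x)^2
 =\int\kappa(\xi)e^{i\xi\cdot x}\,d\xi,
 \qquad\kappa=\beta*(\beta+A^{-2}\Delta\beta).
\]
The function $\kappa$ is nonnegative, supported in $B_1$, and bounded
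below on $B_{1/2}$. The left side is at most $C\mathbf 1_{B_A}(x)$. By
\eqref{eq:cf},
\begin{align*}
 C\,\Prob(\eta|S-\E S|\le A)
 &\ge c\int_{B_{1/2}}e^{-q/2}-C\eta\int_{B_1}e^{-q/8}\\
 &=(2^{-d}c-C\eta)\int_{B_1}e^{-q/8}.
\end{align*}
Fix $\eta$ so that the last coefficient is positive. Since
$q(\xi)\le N|\xi|^2$, the last integral is at least $cN^{-d/2}$.
\end{proof}

Put $b=A_d+d+2$, and let $W'$ be uniform on $B_b$.

\begin{proposition}\label{prop:outer}
For every $\rho>0$ there is $k_2$ such that, if $k\ge k_2$ and
$n\ge\max\{2k+1,\,2(d+2)/\rho\}$, then the density of $U$ is at most the
density of $V+W'$ on $\{|y|\ge\rho n\}$.
\end{proposition}

\begin{proof}
Let $\Prob_\theta$ be the law under which all summands are exponentially
tilted by $\theta$. The tilted law of $X$ has density at least
$e^{-2|\theta|}$ with respect to the original law. Its covariance is
therefore at least $e^{-2|\theta|}\Cov X$. By Lemma~\ref{lem:local}, for
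every $\theta\in\R^d$,
\begin{equation}\label{eq:upper}
 P_0(y)\le C\,\Prob(|S_n(X)-y|\le1)
 \le Cn^{-d/2}e^{n\Lambda_X(\theta)-\theta\cdot y+(d+1)|\theta|}.
\end{equation}

Fix $y$ with $|y|\ge\rho n$ and $P_0(y)>0$. Since
$\Lambda_V\ge n\Lambda_X$, estimate \eqref{eq:upper} shows that
$\theta\cdot y-\Lambda_V(\theta)-(d+1)|\theta|$ is bounded above. Hence
$\theta\cdot y-\Lambda_V(\theta)-(d+2)|\theta|$ attains its maximum. From
now on $\theta$ is a maximizer, so that
\begin{equation}\label{eq:tilt}
 |y-\nabla\Lambda_V(\theta)|\le d+2 .
\end{equation}

Under $\Prob_\theta$ the vector $V$ has mean $\nabla\Lambda_V(\theta)$,
and
\[
 \Prob_\theta\bigl(|V-\nabla\Lambda_V(\theta)|\le A_d\bigr)\ge cn^{-d/2}.
\]
For bounded $Y$ this is Lemma~\ref{lem:local}, with $N\le2n$. For
Gaussian $Y$, the tilted $S_n(Y)$ is Gaussian with covariance $n\Cov Y$.
The remaining part of $V$ is within $2\sqrt n$ of its mean with
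probability at least $3/4$, and the same bound follows.

Removing the tilt and using \eqref{eq:tilt}, we see that the density of
$V+W'$ at $y$ is
\[
 \frac{\Prob(|V-y|\le b)}{\operatorname{vol}B_b}
 \ge cn^{-d/2}e^{\Lambda_V(\theta)-\theta\cdot y-b|\theta|}.
\]
By \eqref{eq:laplace} and \eqref{eq:upper}, its ratio to $P_0(y)$ is at
least
\begin{equation}\label{eq:ratio}
 c\exp\bigl\{(2k+1)\Lambda_W(\theta)-(b+d+1)|\theta|\bigr\}.
\end{equation}
Every tilted summand has covariance at most the identity, so
$|\nabla\Lambda_V(\theta)|\le2n|\theta|$. Together with \eqref{eq:tilt},
this gives $|\theta|\ge\rho/4$. On that range convexity gives
$\Lambda_W(\theta)\ge c(\rho)|\theta|$ with $c(\rho)>0$. Thus
\eqref{eq:ratio} is at least one when $k$ is large.
\end{proof}

\section{Proofs of the main results and examples}\label{sec:proof}

We combine the two regions by splitting a convex function into a
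Lipschitz convex part and a nonnegative part that vanishes on a large
ball. The other assertions are then deduced from this case.

\subsection{Vectors with the same span}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i) and
Theorem~\ref{thm:gauss}]
In Theorem~\ref{thm:gauss} put $Y=G$. Its covariance is invertible,
since \eqref{eq:laplace} implies $\Cov X\preceq\Cov Y$. After restricting
to the common span and rescaling, we are in the setting of
Section~\ref{sec:central}.

Let $\rho\in(0,R/2)$ be a constant to be chosen below. Fix
$k\ge\max(k_1,k_2)$, with $k_2$ given by Proposition~\ref{prop:outer}.
We claim that $U\cx V+W'$ for all large $n$.

It suffices to test smooth Lipschitz convex functions $f$. Since the
vectors are centered, we may assume that $f\ge0=f(0)$. Define
\[
 g(y)=\max_{x\in B_{\rho n}}\{f(x)+\nabla f(x)\cdot(y-x)\},
 \qquad L=\max_{B_{\rho n}}|\nabla f| .
\]
Then $g$ is convex and $L$-Lipschitz, $0\le g\le f$, and $g=f$ on
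$B_{\rho n}$. Choose $x\in B_{\rho n}$ and a unit vector $u$ with
$\nabla f(x)=Lu$. We have $g(y)\ge L(u\cdot y-\rho n)$. In particular
$g\ge L$ on the unit ball centered at $(\rho n+2)u$. For large $n$,
Proposition~\ref{prop:central} gives
\[
 \E g(V)-\E g(U)\ge
 L\bigl(cn^{-1-d/2}e^{-C\rho^2n}-Ce^{-c_2n}\bigr).
\]
The constants here do not depend on $\rho$, $k$ or $f$. Choose $\rho$
with $C\rho^2<c_2/2$. Then the right side is nonnegative for $n\ge n_0$,
where $n_0$ does not depend on $f$. Hence
\[
 \E g(U)\le\E g(V)\le\E g(V+W').
\]
The function $f-g$ is nonnegative and vanishes on $B_{\rho n}$. By
Proposition~\ref{prop:outer}, $\E(f-g)(U)\le\E(f-g)(V+W')$. Adding the
two inequalities proves the claim.

By Lemma~\ref{lem:noise}, there is $m$ such that
$S_{2k+1}(W)+W'\cx S_m(Y)$, and such that $S_n(X)\cx S_m(Y)$ for each
$n<n_0$. For $n\ge n_0$ we obtain
\[
 S_n(X)\cx U\cx V+W'\cx S_{n+m}(Y).
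\]
For $n<n_0$ the conclusion follows from $S_m(Y)\cx S_{n+m}(Y)$. When
$Y=G$, the vector $S_{n+m}(Y)$ has the law of $\sqrt{n+m}\,G$.
\end{proof}

\subsection{The general case and its consequences}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
By \eqref{eq:laplace}, the span of $X$ is contained in that of $Y$. So
part (i) applies to the pair $X+Y$ and $S_2(Y)$. It gives an integer
$\ell$ with
\begin{equation}\label{eq:doubling}
 S_m(X)+S_m(Y)\cx S_{2m+\ell}(Y)\qquad(m\ge0).
\end{equation}
We show by induction on $j$ that $S_n(X)\cx S_{n+1+j\ell}(Y)$ whenever
$0\le n<2^j$. This is clear for $j=0$. For $j\ge1$, put
$m=\lceil n/2\rceil$. Then $n-m<2^{j-1}$, so
\[
 S_{n-m}(X)\cx S_N(Y),\qquad N=n-m+1+(j-1)\ell\ge m .
\]
By \eqref{eq:doubling},
$S_n(X)\cx S_m(X)+S_N(Y)\cx S_{N+m+\ell}(Y)$. This proves (ii).

For the converse, testing exponentials gives
$n\Lambda_X\le(n+k_n)\Lambda_Y$. Divide by $n$ and pass to the limit.
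\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
(i) Let $r$ be the infimum in the statement. Testing exponentials gives
$N(n)\le rn$. If $p,q$ are positive integers with $p/q\le r$, then
Theorem~\ref{thm:main}\,(ii) applies to $S_p(X)$ and $S_q(Y)$. It gives
$S_{pj}(X)\cx S_{qj+O(\log j)}(Y)$. Since $N$ is nondecreasing,
$\liminf N(n)/n\ge p/q$. This proves the limit formula. If $r>1$, then
$N(n)\ge n$ for large $n$, and $S_n(X)\cx S_{N(n)}(X)\cx S_n(Y)$.

(ii) If such vectors $Z$ exist, cancel their Laplace transforms and let
$a\downarrow1$. For the other direction we use the usual construction of
a catalyst from several copies \cite{DFLY,AN}. By
Theorem~\ref{thm:main}\,(ii) and the argument for \eqref{eq:dilation},
$S_n(X)\cx S_n(aY)$ for some $n$. Let $Z=S_J(X)+S_{n-1-J}(aY)$, where $J$
is independent and uniform on $\{0,\dots,n-1\}$. For convex $f$, the sum
over the values of $J$ telescopes:
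\[
 \E f(aY+Z)-\E f(X+Z)
 =\frac{\E f(S_n(aY))-\E f(S_n(X))}n\ge0.\qedhere
\]
\end{proof}

\subsection{Examples showing optimality}\label{sec:examples}

Let $X$ be a symmetric sign. Let $Y$ take the values $-2,0,2$ with
probabilities $1/8,3/4,1/8$. Then
\[
 \E e^{\theta Y}=\frac{1+\cosh^2\theta}2\ge\cosh\theta=\E e^{\theta X},
\]
and both variables have variance one. A martingale coupling of $S_n(X)$
and $S_n(Y)$ would force them to be equal, which is impossible. Thus
$k=0$ fails for every $n$.

Suppose next that $n$ is odd and $S_n(X)\cx aS_n(Y)$, with $a>0$.
Comparison of variances gives $a\ge1$. In a martingale coupling,
$\E|aS_n(Y)-S_n(X)|^2=(a^2-1)n$. The integer $S_n(X)$ is odd and
$S_n(Y)$ is even. Hence
\[
 1\le\|S_n(Y)-S_n(X)\|_2\le\sqrt{(a^2-1)n}+(a-1)\sqrt n
  \le2\sqrt{(a^2-1)n}.
\]
So $a^2\ge1+1/(4n)$, and the order in \eqref{eq:dilation} is optimal.

Likewise, let $G$ be standard Gaussian and suppose that
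$S_n(X)\cx\sqrt{n+\kappa}\,G$. A martingale coupling gives
\[
 \kappa\ge\E\operatorname{dist}\bigl(\sqrt{n+\kappa}\,G,\mathbb Z\bigr)^2
 \ge c
\]
with an absolute constant $c>0$. So the order in
Theorem~\ref{thm:gauss} is optimal as well.

Finally, let $X_p$ and $Y_p$ be obtained by multiplying $X$ and $Y$ by an
independent $\{0,1\}$-valued variable of mean $p$. They still satisfy
\eqref{eq:laplace}. For fixed $n$ and $k$, as $p\to0$,
\[
 \E|S_n(X_p)|=np+O(p^2),\qquad\E|S_{n+k}(Y_p)|\le(n+k)p/2 .
\]
If $S_n(X_p)\cx S_{n+k}(Y_p)$ for all $p$, then $k\ge n$. No choice of
$k$ in Theorem~\ref{thm:main}\,(i) can therefore be independent of the
laws.

\end{document}
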